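# A Least Action Principle for the Higher-Order Painlevé Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minima of the Lagrangian action for the first and second Painlevé hierarchies, in all orders and for all real parameters. For certain pole-free solutions we prove that the change of the action under any smooth, compactly supported perturbation equals a Dirichlet integral in the spectral parameter. These solutions are therefore strict global minimizers. An equation of the first hierarchy has a minimizer exactly when its order is divisible by four. An equation of the second hierarchy has exactly two minimizers if $|\alpha|<1/2$ and exactly one otherwise, and all its other real pole-free solutions have infinite Morse index.

## 1 Introduction

The first and second Painlevé hierarchies [1, 2] are reductions of the Korteweg–de Vries and modified Korteweg–de Vries hierarchies. Their real pole-free solutions describe critical behaviour in dispersive waves and random matrices. It is natural to ask whether such solutions obey a minimum principle.

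In [3] Ghose Choudhury, Guha and Kudryashov used Jacobi's last multiplier to construct Lagrangians for three sixth-order equations of Painlevé type, two of them from these hierarchies. Their work rests on the solution of the inverse problem by Fels [4] and Juráš [5], a problem later treated in arbitrary order by Chan [6]. Lagrangians for all members of the two hierarchies follow from the calculus of Gelfand and Dickey [7], and appear in string theory in [8]. These results say that solutions are *stationary* points of an action.

Real pole-free solutions were constructed by Claeys and Vanlessen [9] and Claeys [10] for the members of the first hierarchy of order divisible by four. For the second Painlevé equation the basic example is due to Hastings and McLeod [11], and its versions with $\alpha\ne0$ are studied in [12, 13]. Higher-order analogues were obtained in [14] for $|\alpha|=1/2$ and in [15] for $\alpha=0$.

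In [16] Clerc, Dávila, Kowalczyk, Smyrnelis and Vidal-Henriquez studied minimizers for the second Painlevé equation itself. For $\alpha=0$ they showed that the Hastings–McLeod solution is, up to sign, the only minimizer bounded at $+\infty$. A second-order partial differential version is considered in [17, 18]. The comparison arguments of the second-order theory are not available in higher order, and we know of no earlier minimality result for a higher member of either hierarchy.

Our aim is to prove such results in every order. The main tool is an exact identity of the same kind as the sum rules of Killip and Simon [19]. Its closest classical relative is the strong Szegő theorem, which equates a weighted sum over recurrence coefficients with an $H^{1/2}$ norm [20, Ch. 6]. The construction of the special solutions adapts the vanishing lemma method of [10, 12, 21, 22]. The new results are the identity, the minimality, and the classification of minimizers.

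## 2 Two Painlevé hierarchies

Write $D=d/dx$ and $u_j=D^ju$. The Lenard polynomials and their modified versions are defined by
$$DL_{m+1}=(D^3+4uD+2u_1)L_m,\qquad L_0=\tfrac12,\qquad M_m[u]=(D+2u)L_m[u_1-u^2],$$
with $L_m[0]=0$ for $m\ge1$. The polynomial $M_m$ is odd in $u$. It is homogeneous of weight $2m+1$ when $u_j$ has weight $j+1$.

For real $t_1,\dots,t_N,\alpha$ with $t_N\neq0$, the hierarchies are
$$E[u]:=\sum_{m=1}^Nt_mL_m[u]-x=0,\qquad N\ge2,\tag{I}$$
$$E[u]:=xu+\alpha-\sum_{m=1}^Nt_mM_m[u]=0,\qquad N\ge1.\tag{II}$$
The order is $2n$, where $n=N-1$ in case (I) and $n=N$ in case (II). In case (I) we put $\alpha=0$.

Since $\delta L_{m+1}/\delta u=(4m+2)L_m$ [7], the expressions $E[u]$ are the variational derivatives of
$$\mathcal L_{\rm I}=\sum_{m=1}^N\frac{t_mL_{m+1}[u]}{4m+2}-xu,\qquad 
\mathcal L_{\rm II}=\sum_{m=1}^N\frac{t_mL_{m+1}[u_1-u^2]}{4m+2}+\frac{xu^2}2+\alpha u .$$
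The substitution $x\to-x$ reverses the signs of all $t_m$ and of $\alpha$. We may therefore assume throughout that
$$(-1)^{N+1}t_N>0 .\tag{1}$$
This is the Legendre condition. For $n\ge2$ the Lagrangian is unique up to a constant factor and a total derivative [4, 5], so the minimization problem is intrinsic to the equation.

For example, take $N=3$, $t_3=1$, $t_1=t_2=0$. Up to total derivatives,
$$\mathcal L_{\rm I}=\tfrac12u_2^2-5uu_1^2+\tfrac52u^4-xu,$$
$$\mathcal L_{\rm II}=\tfrac12u_3^2+7u^2u_2^2-\tfrac72u_1^4+35u^4u_1^2+\tfrac52u^8+\tfrac12xu^2+\alpha u.$$
Neither is convex or pointwise bounded below. The term $u_1^4$ is missing in [3], where equation (B) has $-28u_1^2u_2$ in place of the correct $-70u_1^2u_2$; compare [15].

We shall use the linear system $\psi_x=U\psi$, where
$$\text{(I)}\quad U=\begin{pmatrix}0&1\\-\lambda-u&0\end{pmatrix},\quad B=C=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad k=\sqrt\lambda,\quad \beta=\kappa=\tfrac12;$$
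$$\text{(II)}\quad U=\begin{pmatrix}u&\lambda\\-\lambda&-u\end{pmatrix},\quad B=I,\quad C=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad k=\lambda,\quad\beta=1,\quad\kappa=2.$$
In case (II), $U=\lambda J+u\sigma_3$ with $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\sigma_3=\operatorname{diag}(1,-1)$.

Put $\psi\wedge\varphi=\psi_1\varphi_2-\psi_2\varphi_1$ and $h(\psi)=\operatorname{Im}(\psi_1\bar\psi_2)$. If $\psi,\tilde\psi$ solve the system with the same $\lambda$ and real potentials $u,\tilde u$, then
$$Dh(\psi)=(\operatorname{Im}\lambda)\,\bar\psi^TB\psi,\qquad D(\psi\wedge\tilde\psi)=(u-\tilde u)\,\psi^TC\tilde\psi.\tag{2}$$

The component $y=\psi_1$ in case (I), or $y=\psi_2$ in case (II), satisfies
$$y_{xx}+(k^2+v)y=0,\tag{3}$$
with $v=u$ or $v=u_1-u^2$ respectively. For formal solutions $y_\pm=e^{\pm ikx}(1+O(1/k))$, the Gelfand–Dickey expansion [7] is
$$\frac{y_-y_+}{y_-Dy_+-y_+Dy_-}=\frac1{ik}\sum_{m\ge0}\frac{L_m[v]}{(-4k^2)^m}.$$
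Let $g=\psi_-^TC\psi_+/(\psi_-\wedge\psi_+)$ for the corresponding formal vectors. In case (I), $g$ is the series above. In case (II), $g$ is its image under $-(D+2u)$, which replaces $L_m[v]$ by $-M_m[u]$.

Introduce the phase
$$\theta=xk-\beta\sum_{m=1}^Nt_m\frac{(-4)^mk^{2m+1}}{2m+1}.$$
It has degree $d=2N+1$ in $k$, and its leading coefficient is positive by (1). Multiplying the series gives, in both cases and for any smooth real $u$,
$$2i\,\theta_\lambda\, g=\Pi(\lambda)+\frac{2\alpha-\kappa E[u]}{\lambda}+O(\lambda^{-2}),\tag{4}$$
where $\Pi$ is a polynomial with real coefficients.

## 3 The least action principle and its minimizers

For a smooth real function $u$ on $\mathbb R$ and real $\eta\in C_c^\infty(\mathbb R)$, put
$$S(u;\eta)=\int_{\mathbb R}\big(\mathcal L[u+\eta]-\mathcal L[u]\big)dx=\int_0^1\!\!\int_{\mathbb R}\eta\,E[u+s\eta]\,dx\,ds.$$
We call $u$ a *minimizer* if $S(u;\eta)\ge0$ for all $\eta$, and a *strict minimizer* if equality forces $\eta=0$. There is no smallness condition on $\eta$. A solution is *stable* if its second variation is nonnegative. Every minimizer is a stable solution.

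Suppose we have either (I) with $N$ odd or (II) with $\alpha<1/2$. Section 3.1 constructs a real analytic function $u_*$ on $\mathbb R$ and two solutions $p_*,q_*$ of its linear system. Given $\eta$ supported in $(a,b)$, let $p,q$ solve the system with potential $u_*+\eta$, with $p=p_*$ for $x\le a$ and $q=q_*$ for $x\ge b$. The *perturbation determinant* is
$$\Delta(\lambda)=p\wedge q .$$

**Theorem 1.** *In these cases $u_*$ solves the equation. For every $\eta$, the function $\Delta$ has no zeros in the closed upper half-plane, and*
$$S(u_*;\eta)=\frac1{\pi\kappa}\iint_{\operatorname{Im}\lambda>0}\left|\frac{\Delta'(\lambda)}{\Delta(\lambda)}\right|^2d\operatorname{Re}\lambda\;d\operatorname{Im}\lambda .\tag{5}$$
*The solution $u_*$ is a strict minimizer. Equation (I) with $N$ even has no minimizer.*

For (II), write $u^+_\alpha=u_*$ when $\alpha<1/2$, and $u^-_\alpha=-u^+_{-\alpha}$ when $\alpha>-1/2$.

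**Theorem 2.** *For a real solution $u$ of (II) on $\mathbb R$ the following are equivalent:*

1. *$u$ is stable;*
2. *$u$ is a strict minimizer;*
3. *either $\alpha<1/2$ and $u=u_\alpha^+$, or $\alpha>-1/2$ and $u=u_\alpha^-$.*

*There are exactly two such solutions if $|\alpha|<1/2$, and exactly one otherwise. Every other real solution on $\mathbb R$ has infinite Morse index.*

No condition at infinity is imposed in Theorem 2.

We twice use the following classical uniqueness principle. A function analytic and polynomially bounded in a closed half-plane vanishes identically if it decays exponentially along a boundary half-line, or faster than every exponential along an inner normal.

### 3.1 Construction of the special solutions

Put $\nu=-\alpha>-1/2$ and $w(\lambda)=|\lambda|^{2\nu}$ for real $\lambda$. Fix $0<\varepsilon<\min(1,1+2\nu)$. The function
$$c(\lambda)=-\frac1\pi\int_{-2}^2\frac{w(s)\,ds}{s-\lambda}$$
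has jump $-2iw$ on $(-2,2)$. At the origin, $c=O(|\lambda|^{\varepsilon-1})$ and $c'=O(|\lambda|^{\varepsilon-2})$.

In the upper half-plane $\mathbb C^+$ define, with principal branches and $\gamma=\pi(1-\nu)/2$,
$$\text{(I)}\quad p^0=\frac{e^{-i\pi/4-i\theta}}{2i\sqrt k}\binom1{-ik},\qquad q^0=\frac{e^{i\pi/4+i\theta}}{\sqrt k}\binom1{ik};$$
$$\text{(II)}\quad p^0=\frac{e^{-i\gamma-i\theta}}{2i\lambda^{\nu}}\binom1{-i},\qquad q^0=\lambda^\nu e^{i\gamma+i\theta}\binom1i .$$
These solve the system with $u=0$, and $p^0\wedge q^0=1$.

By the *lenses* we mean the sector $|\arg k|<\pi/2d$ and, in case (II), also the opposite sector. Continue $w$ analytically into each lens. In the upper half of a lens $e^{i\theta}$ is bounded, and on its upper edge it decays like $\exp(-\mathrm{const}\,|k|^d)$.

Let $Y^\infty=(p^0-q^0/(2iw),\,q^0)$ in the upper halves of the lenses, and $Y^\infty=(p^0,q^0)$ in the rest of $\mathbb C^+$. Extend it by $Y^\infty(\bar\lambda)=\overline{Y^\infty(\lambda)}$. We seek a matrix $Y=(p_*,q_*)$, analytic off $\mathbb R$, such that:

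- (a) $Y_+=Y_-\left(\begin{smallmatrix}1&-2iw\\0&1\end{smallmatrix}\right)$ on $\mathbb R\setminus\{0\}$;
- (b) $p_*$ and $q_*-cp_*$ are analytic at $0$;
- (c) $Z:=Y(Y^\infty)^{-1}=I+O(1/\lambda)$ at infinity.

From now on, values on $\mathbb R$ are boundary values from above.

**Proposition 1.** *This problem has a unique solution for every real $x$, and $\det Y=1$. In case (I), add to the second row a suitable real multiple of the first, depending only on $x$. Then $Y_x=UY$ with a real analytic potential $u_*$. Moreover:*

- *$h(p_*)>0>h(q_*)$ in $\mathbb C^+$;*
- *on $\mathbb R\setminus\{0\}$, $p_*$ is real and $h(q_*)=-w$;*
- *in case (II), $p_*(x,0)$ is a nonzero multiple of $(1,0)^T$.*

**Proof.** On the real axis inside a lens we have $\overline{q^0}=2iwp^0$, so $Y^\infty$ has the jump (a) there. In case (I), $Y^\infty$ is real on the negative axis, and $p^0$ decays exponentially there because $N$ is odd. Thus for $|\lambda|>1$ the matrix $Z$ jumps only on finitely many rays, by matrices exponentially close to $I$. For $|\lambda|<1$ redefine $Z=(p_*,q_*-cp_*)$.

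This is a regular Riemann–Hilbert problem. Its jumps are piecewise analytic, have determinant one, and are consistent at the intersection points. Such a problem is Fredholm of index zero. It is therefore solvable if the homogeneous problem, with $O(1/\lambda)$ in place of $I+O(1/\lambda)$, has only the zero solution. In that case the solution is unique, has determinant one, is analytic in $x$, and has a differentiable expansion $Z\sim I+\sum Z_j\lambda^{-j}$ [21, 22, 23].

Let a row $(p,q)=O(1/\lambda)Y^\infty$ solve the homogeneous problem. The problem is invariant under $Y\mapsto\overline{Y(\bar\lambda)}$, so we may assume the row is fixed by this map. Then $p$ is real and $\operatorname{Im}q=-wp$ on $\mathbb R$. In $\mathbb C^+$ the product $pq$ is $O(|\lambda|^{-3/2})$ at infinity and $O(|\lambda|^{\varepsilon-1})$ at zero. Hence
$$0=\operatorname{Im}\int_{\mathbb R}pq\,d\lambda=-\int_{\mathbb R}wp^2\,d\lambda .$$
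So $p=0$ and $q$ is entire. The function $qe^{i\theta}$ is polynomially bounded in $|\arg k|\le\pi/2d$, and decays exponentially in $|k|^d$ on the upper edge. The uniqueness principle in the variable $k^d$ gives $q=0$. Thus $Y$ exists.

By uniqueness $Y(\bar\lambda)=\overline{Y(\lambda)}$. So on $\mathbb R$ the vector $p_*$ is real and $\operatorname{Im}q_*=-wp_*$, which gives $h(q_*)=-w$. In case (II) the choice of $\gamma$ gives $Y^\infty(-\lambda)=\sigma_3Y^\infty(\lambda)\sigma_3$. Then $Y$ has the same symmetry, which proves the claim about $p_*(x,0)$.

The matrix $Y_xY^{-1}$ is entire. It is therefore the polynomial part of $ZU^0Z^{-1}$, where $U^0=U|_{u=0}$. In case (II), $Z_1$ is real and off-diagonal, and we get $\lambda J+[Z_1,J]=\lambda J+u_*\sigma_3$. In case (I), with $Z_1=(z_{ij})$, we get
$$\begin{pmatrix}-z_{12}&1\\-\lambda+z_{11}-z_{22}&z_{12}\end{pmatrix}.$$
Subtracting $z_{12}$ times the first row of $Y$ from the second brings this to the required form.

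Finally let $\ell\ne0$ be a real row vector and put $G=(\ell p_*)(\ell q_*)$. Then $G=O(|\lambda|^{1/2})$ at infinity and $G=O(|\lambda|^{\varepsilon-1})$ at zero. On $\mathbb R$ we have $\operatorname{Im}G=-w(\ell p_*)^2$, and $\ell p_*\not\equiv0$ by (c). The Phragmén–Lindelöf principle gives $\operatorname{Im}G<0$ in $\mathbb C^+$. So neither column is proportional to a real vector there, which means that $h(p_*)$ and $h(q_*)$ do not vanish. Their signs follow from (c) as $\lambda\to i\infty$. $\Box$

**Remark.** Up to normalization this is the problem of [10] in case (I), and that of [15] with $\varrho=1$ in case (II) with $\alpha=0$. Theorem 1 thus applies to the solutions studied in those papers.

### 3.2 The action as a Dirichlet integral

Let $u=u_*+\eta$, and let $p,q,\Delta$ be as in Theorem 1. Put $g=p^TCq/\Delta$. The next proposition expresses the Euler–Lagrange expression of an arbitrary perturbation through $\Delta$. It is a continuous counterpart of Freud's equations for orthogonal polynomials.

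**Proposition 2.** *The function $\Delta$ is continuous and nonzero in the closed upper half-plane, and $g$ is bounded there. A branch $f=\log\Delta$ satisfies*
$$f=O(k^{-1}),\quad f'=O(k^{-1}\lambda^{-1})\quad(\lambda\to\infty),\qquad f'=O(|\lambda|^{\varepsilon-1})\quad(\lambda\to0).\tag{6}$$
*These bounds are uniform for $x\in[a,b]$ and for the perturbations $s\eta$, $0\le s\le1$. For $x\in[a,b]$,*
$$E[u](x)=-\frac2{\pi\kappa}\int_{\mathbb R}\operatorname{Re}f'(\lambda)\,\operatorname{Im}g(x,\lambda)\,d\lambda.\tag{7}$$

**Proof.** *Absence of zeros.* For $\lambda\in\mathbb C^+$, the function $h(p)$ is positive at $x=a$ and nondecreasing by (2). So $h(p)>0>h(q)$ at $x=b$, and the two vectors are independent. For real $\lambda\ne0$, the vector $p$ is real and nonzero while $h(q)=-w$, with the same conclusion.

Put $X=q/\Delta$ and
$$H=p^TCX_\lambda-p_\lambda^TCX-\frac{2\nu(g-1)}\lambda .$$
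We obtain (7) by applying Cauchy's theorem to $H$.

*The origin.* In case (I), $q$ continues analytically through $0$ with $h(q)=-1$ there, so everything is regular.

In case (II), write $q=r+c\tilde p$, where $\tilde p$ and $r$ are the solutions equal to $p_*$ and $q_*-cp_*$ for $x\ge b$. They are analytic at $\lambda=0$, and $\tilde p\wedge r=1$. At $\lambda=0$ the system is diagonal, so $p$ and $\tilde p$ remain nonzero multiples of $(1,0)^T$. Hence $p\wedge\tilde p$ and $p^TC\tilde p$ are $O(\lambda)$, while $p\wedge r=p^TCr=p_1r_2\ne0$ at $\lambda=0$.

The bounds on $c$ and $c'$ now show that $\Delta$ has a nonzero limit at $0$ and that $g=1+O(|\lambda|^\varepsilon)$. They also give $f',H=O(|\lambda|^{\varepsilon-1})$.

*Infinity.* Condition (c) gives expansions of $p$ near $x=a$ and of $q$ near $x=b$. To carry one across $[a,b]$, extend it to a formal solution of (3), truncate, and apply variation of constants. The kernel is $O(e^{|\operatorname{Im}k||x-x'|})$. So for $\operatorname{Im}k\ge-2$, an expansion with factor $e^{ikx}$ persists to the left and one with factor $e^{-ikx}$ persists to the right. For $|\operatorname{Im}k|\le2$, both persist in both directions.

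In a lens, $p_*$ is the sum of the two solutions coming from $Zp^0$ and $-Zq^0/(2iw)$. When $\operatorname{Im}k\ge1/2$, the second is negligible relative to the first to all orders. It follows that on $[a,b]$
$$q=\lambda^\nu e^{i\theta}Q,\qquad p=\lambda^{-\nu}\big(e^{-i\theta}P+e^{i\theta}R\big).$$
Here the term with $R$ is used in the strips $0\le\operatorname{Im}k\le1$, and may be omitted for $\operatorname{Im}k\ge1/2$. Each term is asymptotic to a formal solution, and the leading terms of $P,Q$ are those of $p^0,q^0$. The pieces of $Z$ continue analytically across their rays with the same expansion. So our expansions hold in slightly larger regions and may be differentiated in $\lambda$.

Two formal solutions with the same exponential factor are proportional. Hence $R\wedge Q$ and its derivative vanish to all orders. Since $e^{2i\theta}$ is bounded in the strips,
$$\Delta=P\wedge Q+e^{2i\theta}R\wedge Q\sim1+\sum_{j\ge1}\delta_jk^{-j},$$
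and this expansion can be differentiated. This proves (6). The same formulas show that $g$ is bounded and $H$ is polynomially bounded. All these estimates are uniform for the perturbations $s\eta$.

In the sector $\pi/3\le\arg\lambda\le2\pi/3$, the function $g$ is asymptotic to the formal series of Section 2. There both $f'g$ and $P^TCQ_\lambda-P_\lambda^TCQ$ are $O(\lambda^{-2})$. In case (I) the latter equals $P_1Q_1\,\partial_\lambda\log(Q_1/P_1)=O(k^{-4})$. By (4) and $\nu=-\alpha$,
$$H=2i\theta_\lambda g+\frac{2\nu}\lambda+O(\lambda^{-2})=\Pi(\lambda)-\frac{\kappa E[u]}\lambda+O(\lambda^{-2}).\tag{8}$$

*The real axis.* Since $p$ is real and $p\wedge X=1$, we have $\operatorname{Im}X=-Wp$ with $W=-h(X)=w/|\Delta|^2$. Thus $\operatorname{Im}g=-Wp^TCp$, and
$$\operatorname{Im}H=\Big(\frac{W'}W-\frac{2\nu}\lambda\Big)\operatorname{Im}g=-2\operatorname{Re}f'\,\operatorname{Im}g.\tag{9}$$

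Let $\omega=(1+\lambda^2/T^2)^{-l}$, with $l$ a large fixed integer. The residue of $\omega/\lambda$ at $iT$ is $-1/2$, because the residues at $\pm iT$ are equal and the residue at $0$ is $1$. Cauchy's theorem and (8) give
$$\int_{\mathbb R}(H-\Pi)\,\omega\,d\lambda=\oint_{|\lambda-iT|=T/2}(H-\Pi)\,\omega\,d\lambda=\pi i\kappa E[u]+O(1/T).$$
Take imaginary parts and let $T\to\infty$. By (6), (9) and dominated convergence we obtain (7). $\Box$

**Proof of Theorem 1.** For $\eta=0$ we have $\Delta=1$, so (7) gives $E[u_*]=0$.

Attach a subscript $s$ to the quantities belonging to $u_*+s\eta$. Integrating the second identity in (2) over $[a,b]$ gives
$$\Delta_s-\Delta_{s'}=(s-s')\int\eta\,p_s^TCq_{s'}\,dx .$$
Hence $\partial_sf_s=\int\eta\,g_s\,dx$, which is bounded uniformly in $s$ and $\lambda$.

Let $\mathcal D(s)$ be the area integral of $|f_s'|^2=|\nabla\operatorname{Im}f_s|^2$ over $\mathbb C^+$. By (6) it is finite, and Green's formula has no contribution from $0$ or $\infty$. With the Cauchy–Riemann equations this gives
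$$\mathcal D(s)-\mathcal D(s')=-\int_{\mathbb R}\operatorname{Re}(f_s'+f_{s'}')\,\operatorname{Im}(f_s-f_{s'})\,d\lambda .$$
Dominated convergence, Fubini's theorem and (7) yield
$$\frac{d\mathcal D}{ds}=-2\int\eta(x)\int_{\mathbb R}\operatorname{Re}f_s'\,\operatorname{Im}g_s\,d\lambda\,dx=\pi\kappa\int\eta\,E[u_*+s\eta]\,dx .$$
Integrating over $0\le s\le1$, with $\mathcal D(0)=0$, proves (5).

If $S(u_*;\eta)=0$, then $f'=0$, so $u_*+\eta$ is a solution by (7). It agrees with $u_*$ for $x\le a$. Uniqueness for the Cauchy problem gives $\eta=0$.

Finally consider (I) with $N$ even, and let $u$ be any smooth function. The term of highest degree in $\mathcal L_{\rm I}$ is a nonzero multiple of $u^{N+1}$. For $0\le\eta\not\equiv0$, the function $S(u;s\eta)$ is therefore a polynomial of odd degree in $s$, and is unbounded below. $\Box$

**Remark.** Let $\xi=\pi^{-1}\operatorname{Im}f$ on $\mathbb R$, the spectral shift function of the perturbation. By Douglas's formula for the Dirichlet integral, (5) can be written as
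$$S(u_*;\eta)=\frac1{2\kappa}\iint_{\mathbb R^2}\Big(\frac{\xi(\lambda)-\xi(\mu)}{\lambda-\mu}\Big)^2d\lambda\,d\mu .$$
Within each hierarchy, the action is thus the same quadratic form in $\xi$ for all the orders and parameters covered by (5).

### 3.3 Determination of all minimizers of the second hierarchy

Let $u$ now be any real solution of (II) on $\mathbb R$. We first recall the Lax pair of [2] in our notation.

Let $\hat\chi=e^{i\theta}((1,i)^T+O(1/\lambda))$ be a formal solution of $\psi_x=U\psi$, and let $2i\hat\varphi$ be the conjugate series. Define a formal matrix $\Lambda$ by $\Lambda\hat\chi=i\hat\chi$ and $\Lambda\hat\varphi=-i\hat\varphi$. Then
$$\Lambda=\sum_{l\ge0}\Lambda_l\lambda^{-l}=J+\frac{u\sigma_3}\lambda+\cdots,\qquad\Lambda_x=[U,\Lambda],\qquad\Lambda(-\lambda)=-\sigma_3\Lambda(\lambda)\sigma_3 .$$
Its upper left entry is $-ig$. By Section 2, the entries of $\Lambda_l$ are real differential polynomials of weight $l$.

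Let $A$ be the sum of the terms of degree at least $-1$ in $\theta_\lambda\Lambda$. By (4) and $E[u]=0$,
$$A=a_0J\lambda^{2n}+\dots-\frac{\alpha\sigma_3}\lambda,\qquad a_0>0,\qquad A_x-U_\lambda=[U,A].$$
After multiplication by scalar series independent of $x$, the series $\hat\varphi,\hat\chi$ also solve $\psi_\lambda=A\psi$, and $\hat\varphi\wedge\hat\chi=1$. In each sector $\Sigma_j=\{|\arg\lambda-j\pi/d|<\pi/d\}$ the two systems have a unique common fundamental solution $(\varphi^{(j)},\chi^{(j)})\sim(\hat\varphi,\hat\chi)$ [23].

The Dirac system is in the limit point case at both ends [24]. So for $\lambda\in\mathbb C^+$ it has Weyl solutions $\psi^\pm$, determined up to scalars by $\mp h(\psi^\pm)>0$ for all $x$. The ratios $m_\pm=\psi_2^\pm/\psi_1^\pm$ are analytic in $\lambda$, and $\pm m_\pm$ map $\mathbb C^+$ into itself.

We use the following standard properties of an analytic map $m:\mathbb C^+\to\mathbb C^+$:

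- it is polynomially bounded for $\operatorname{Im}\lambda\ge1$, and $\operatorname{Im}m(iy)\ge\mathrm{const}/y$ for $y\ge1$;
- $|m'|\le\operatorname{Im}m/\operatorname{Im}\lambda$;
- $\operatorname{Im}m$ dominates the Poisson integral of its boundary values;
- $\log|m|$ equals the Poisson integral of its boundary values.

**Proposition 3.** *The Weyl solutions can be chosen as common solutions $\psi^-=\varphi$ and $\psi^+=\chi$ of both systems, with $\chi=\chi^{(j)}$ for $0\le j\le d$ and $\varphi=\varphi^{(j)}$ for $0<j<d$. There is a constant $\sigma$ with $|\sigma|\le1$ such that*
$$2i\varphi=\bar\chi-\sigma\chi\quad(\lambda>0),\qquad 2i\varphi=\bar\chi-\bar\sigma\chi\quad(\lambda<0).\tag{10}$$

**Proof.** We begin with an argument of the type used for the local Borg–Marchenko theorem [25]. Let $\psi=\psi^+$ and $m=m_+$. Since $\psi_\lambda-A\psi$ solves the system in $x$, the quantity
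$$\psi\wedge(\psi_\lambda-A\psi)=\psi_1^2F,\qquad F=m_\lambda+A_{12}m^2+2A_{11}m-A_{21},$$
does not depend on $x$.

For $\lambda=iy$, identity (2) gives $D|h|\le-2y|h|$, where $|h|=|\psi_1|^2\operatorname{Im}m$. The function $F$ is polynomially bounded in $\operatorname{Im}\lambda\ge1$. Hence for every $x'>x$,
$$F(x,iy)=F(x',iy)\,\frac{\psi_1(x',iy)^2}{\psi_1(x,iy)^2}=O\big(y^{\rm const}e^{-2y(x'-x)}\big).$$
The uniqueness principle gives $F=0$. The same argument with $x'<x$ applies to $m_-$. So
$$\partial_\lambda m_\pm+A_{12}m_\pm^2+2A_{11}m_\pm-A_{21}=0,\tag{11}$$
and both Weyl solutions can be normalized to solve $\psi_\lambda=A\psi$.

Divide (11) by $\lambda^{2n}(1+|m_\pm|^2)$. This shows that $m_\pm\to\pm i$ as $\lambda\to\infty$ with $\operatorname{Im}\lambda\ge1$.

For $0\le j\le d$, the set $\Sigma_j\cap\mathbb C^+$ contains a ray on which $e^{i\theta}$ decays. A nonzero component of $\psi^+$ along $\varphi^{(j)}$ would force $m_+\to-i$ on that ray. So $\psi^+$ is proportional to each $\chi^{(j)}$. These solutions coincide, since they have the same asymptotics on overlapping sectors. For $0<j<d$ the sector also contains a ray on which $e^{-i\theta}$ decays, and the claim for $\varphi$ follows in the same way.

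Uniqueness of the sectorial solutions gives $2i\varphi^{(0)}=\bar\chi$ for $\lambda>0$, and $2i\varphi^{(d)}=\bar\chi$ for $\lambda<0$. It also gives
$$\sigma_3\overline{\chi(-\bar\lambda)}=\chi(\lambda),\qquad\sigma_3\overline{\varphi(-\bar\lambda)}=-\varphi(\lambda).\tag{12}$$
Since $\varphi\wedge\chi=\varphi^{(0)}\wedge\chi=1$, the first relation in (10) holds for some constant $\sigma$. The second follows from (12). On $\mathbb R\setminus\{0\}$ these relations give
$$h(\chi)=-1,\qquad h(\varphi)=\tfrac14(1-|\sigma|^2).\tag{13}$$
As $h(\varphi)>0$ in $\mathbb C^+$, we have $|\sigma|\le1$. $\Box$

**Proposition 4.** *If $|\sigma|=1$, then $u$ is one of the solutions in part 3 of Theorem 2.*

**Proof.** Write $\sigma=e^{2i\gamma}$ and take a real $\nu$ with $2\gamma+\pi\nu\in\pi\mathbb Z$. We shall identify these with the constants of Section 3.1. Put
$$p=e^{-i\gamma}\lambda^{-\nu}\varphi,\qquad q=e^{i\gamma}\lambda^\nu\chi .$$
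By (10), on both half-axes $p$ is real and $\operatorname{Im}q=-|\lambda|^{2\nu}p$. Extend $p$ and $q$ to the lower half-plane by conjugation. Then $p$ is single-valued, and it is meromorphic at the regular singular point $0$. Changing $\nu$ by an integer, we make $p$ analytic and nonzero at $0$.

By (12), $\sigma_3p(-\lambda)=-e^{i(2\gamma+\pi\nu)}p(\lambda)$. So $p(0)$ is proportional to $(1,0)^T$ or to $(0,1)^T$. The substitution $(u,\alpha,\psi)\to(-u,-\alpha,J\psi)$ interchanges these cases, so assume the first. Then we may take $\gamma=\pi(1-\nu)/2$, and the residue of $A$ at $0$ gives $\nu=-\alpha$.

The function $-p_1q_1=-1/(m_+-m_-)$ maps $\mathbb C^+$ into itself. Its imaginary part on $\mathbb R$, which is $|\lambda|^{2\nu}p_1^2$, is therefore locally integrable. Hence $\nu>-1/2$, that is, $\alpha<1/2$.

It remains to check (a)–(c) for $(p,q)$. Condition (a) has been shown. Near zero $\|A\|\le|\nu|/|\lambda|+O(1)$, so Gronwall's inequality gives $q=O(|\lambda|^{\nu-|\nu|})=o(1/|\lambda|)$. The single-valued function $q-cp$ thus has a removable singularity, which is (b).

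Outside the lenses, (c) follows from Proposition 3. Inside them it follows from (10), which gives
$$p+\frac q{2iw}=e^{-i\gamma}\lambda^{-\nu}\varphi^{(j)},\qquad j=0\text{ or }d.$$
By the uniqueness in Proposition 1, $u=u_\alpha^+$. $\Box$

The rescaling argument in the next proof is in the spirit of the theory of reflectionless limits [26].

**Proposition 5.** *If $|\sigma|<1$, then $u_j(x)=o(|x|^{(j+1)/2n})$ as $x\to-\infty$ for $0\le j<2n$, and $u$ has infinite Morse index.*

**Proof.** Consider
$$\tau(x,\lambda)=-4h(\varphi)h(\chi)=\frac{4\,\operatorname{Im}m_+\,\operatorname{Im}(-m_-)}{|m_+-m_-|^2}.$$
By (13) it equals $1-|\sigma|^2$ on $\mathbb R\setminus\{0\}$. By Jensen's inequality, the functions $\log\operatorname{Im}(\pm m_\pm)$ dominate the Poisson integrals of their boundary values, while $\log|m_+-m_-|$ equals its own. Hence
$$\tau(x,\lambda)\ge1-|\sigma|^2>0\qquad(x\in\mathbb R,\ \lambda\in\mathbb C^+).\tag{14}$$

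Put $\rho(x)=\max_{j<2n}|u_j(x)|^{1/(j+1)}$. Suppose that $\rho\ge\delta|x|^{1/2n}$, with $\delta>0$, along a sequence $x\to-\infty$. Pass to a subsequence on which $x/\rho^{2n}\to x_\infty$ and $u_j/\rho^{j+1}\to v_j$. The $v_j$ are not all zero. By homogeneity,
$$\rho^{-2n}A(x,\rho\mu)\to A^\infty(\mu)=x_\infty J+a_0\sum_{l=0}^{2n}\Lambda_l(v)\mu^{2n-l}.$$

We first show that $A^\infty$ does not commute with $J$. Let $C_l$ be the coefficient of $u_{l-1}$ in $\Lambda_l$. The equation $\Lambda_x=[U,\Lambda]$ gives $C_1=\sigma_3$ and $[J,C_{l+1}]=C_l$, so no $C_l$ commutes with $J$. If $v_{l-1}$ is the first nonzero $v_j$, then $\Lambda_l(v)=v_{l-1}C_l$, which proves the claim.

On a further subsequence, the functions $m_\pm(x,\rho\mu)$ converge locally uniformly in the spherical metric to limits $m_\pm^\infty(\mu)$. Dividing (11) by $\rho^{2n}(1+|m_\pm|^2)$ shows that these are slopes of eigenvectors of $A^\infty(\mu)$. Neither limit is a constant in $\mathbb R\cup\{\infty\}$, since the leading coefficient $a_0J$ has no real eigenvector. So $\pm\operatorname{Im}m^\infty_\pm>0$, and (14) passes to the limit.

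The functions $m_\pm^\infty$ are the two roots of a quadratic equation with real polynomial coefficients. Outside a finite subset of $\mathbb R$ they continue analytically across $\mathbb R$ and are distinct. By (14) they are not real there, so they are complex conjugates.

Consequently $m_+^\infty(\mu)$ in $\mathbb C^+$ and $\overline{m^\infty_-(\bar\mu)}$ in the lower half-plane form one function, analytic off a finite set and with positive imaginary part. By Liouville's theorem it is constant, and the leading coefficient of $A^\infty$ shows that the constant is $i$. Then $A^\infty$ has the eigenvectors $(1,\pm i)^T$ and commutes with $J$. This contradiction proves the growth estimate.

Now take a nonzero real $\zeta\in C_c^\infty(-2,-1)$ and put $\eta(x)=\zeta(x/T)$. The second variation is
$$\int x\eta^2\,dx-\sum_{m=1}^n\sum_{j=0}^{2m}t_m\int\frac{\partial M_m}{\partial u_j}\,\eta\,D^j\eta\,dx .$$
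The first term is a negative constant times $T^2$. The coefficient $\partial M_m/\partial u_j$ has weight $2m-j\le2n$, so it is $o(T)$ on the support of $\eta$. The sum is therefore $o(T^2)$, and the second variation is negative for all large $T$. The values $T=2^l$ give infinitely many negative directions with disjoint supports. $\Box$

**Proof of Theorem 2.** Part 3 implies part 2 by Theorem 1 and the symmetry $(u,\eta,\alpha)\to(-u,-\eta,-\alpha)$ of $S$. Part 2 clearly implies part 1. If part 3 fails, then $|\sigma|<1$ by Propositions 3 and 4. Proposition 5 then shows that the Morse index is infinite, so part 1 fails.

It remains to see that $u_\alpha^+\ne u_\alpha^-$ when $|\alpha|<1/2$. By Proposition 1, $p_*$ is the left Weyl solution of $u^+_\alpha$, and its direction tends to $(1,0)^T$ as $\lambda\to0$. For $u^-_\alpha$ the limiting direction is that of $J(1,0)^T$, which is different. $\Box$

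## 4 Conclusion

We have shown that the Lagrangians of the first and second Painlevé hierarchies give a true least action principle, except for the members of the first hierarchy of order $2,6,10,\dots$, which have no minimizer. In the remaining cases the action is not convex in $u$, but by (5) it is a positive quadratic form in the spectral shift function. For the second hierarchy, stability alone already implies strict global minimality, and we have found all the minimizers.

For the sixth-order equations of [3], this means that (A) has no minimizer. The corrected equation (B) has exactly two if $|\beta_3|<1/2$, and exactly one otherwise.

We have not classified the minimizers of the first hierarchy. Nor have we treated the hierarchies $K_1$ and $K_2$ of [3]. Their spectral problems are of third order, so the monotonicity in (2), which keeps $\Delta$ free of zeros, would need a replacement.
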